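\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}{Question}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Var}{Var}

\title{Sharp bounds on the number of properly colored cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Balogh, Bradshaw, Garcia and Lidick\'y proved that a graph with $R$ red, $G$ green and $B$ blue edges, where $R\le G\le B$, contains at most $\frac14RG\le\frac14(RGB)^{2/3}$ properly colored $K_4$'s. We improve this to $\frac{R^2G}{2(R+G)}$. The new bound is attained for every integer value of $G/R$, and we describe all extremal graphs. For every other ratio, we determine the asymptotic gap between the bound and the true maximum up to an absolute constant factor.

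We also extend their theorem to all larger cliques. For $4\le k\le r+1$, we give a sharp bound, in terms of the number of edges, on the number of properly colored $K_k$'s in a graph with at most $r$ colors at each vertex. Up to isolated vertices, the extremal graphs are the balanced blowups of properly colored copies of $K_{r+1}$. The proofs use entropy.
\end{abstract}

\section{Introduction}

How many cliques can a graph with a given number of edges contain? For arbitrary graphs, the answer is given by the theorem of Kruskal~\cite{Kruskal} and Katona~\cite{Katona}. Frankl, F\"uredi and Kalai~\cite{FFK} solved the problem for multipartite graphs. In particular, an $(r+1)$-partite graph with $E$ edges has at most
\begin{equation}\label{eq:FFK}
\binom{r+1}{k}\left(E\Big/\binom{r+1}{2}\right)^{k/2}
\end{equation}
copies of $K_k$, with equality for balanced blowups of $K_{r+1}$.

In an edge-colored graph, one may prescribe the size of each color class and count the cliques that are \emph{properly colored}, meaning that no two edges of the same color share a vertex. A triangle is properly colored exactly when it is \emph{rainbow}, that is, when its edges have distinct colors. Motivated by the multijoint problem, Chao and Yu settled the case of triangles and three colors.

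\begin{theorem}[Chao and Yu~\cite{CY1,CY2}]\label{thm:CY}
A graph with $R$ red, $G$ green and $B$ blue edges contains at most $\sqrt{2RGB}$ rainbow triangles.
\end{theorem}

Balogh, Bradshaw, Garcia and Lidick\'y then found the corresponding bound for $K_4$.

\begin{theorem}[Balogh, Bradshaw, Garcia and Lidick\'y~\cite{BBGL}]\label{thm:BBGL}
In a graph with $R$ red, $G$ green and $B$ blue edges, the number $K$ of properly colored $K_4$'s satisfies
\[
K\le\tfrac14\min\{RG,GB,RB\}\le\tfrac14(RGB)^{2/3}.
\]
Up to isolated vertices, the only graphs with $K=\frac14(RGB)^{2/3}>0$ are the balanced blowups of a properly colored $K_4$.
\end{theorem}

Here a \emph{blowup} replaces each vertex by a nonempty independent set and each edge by a complete bipartite graph of the same color. It is \emph{balanced} if the sets have equal sizes. All graphs in this paper are finite and simple.

\section{New Results}

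We first improve Theorem~\ref{thm:BBGL} whenever the two smallest color classes have different sizes. For $s\ge2$, let $\mathcal M_s$ be the family of red, green and blue colorings of $K_{2s}$ in which the red edges form a perfect matching and every two red edges span a properly colored $K_4$. One member consists of two blue copies of $K_s$ joined by a red perfect matching, with all remaining edges green.

\begin{theorem}\label{thm:K4}
Let $\Gamma$ be a graph with $R\ge1$ red, $G$ green and $B$ blue edges, and with $K$ properly colored $K_4$'s. Then
\begin{equation}\label{eq:main}
K\le\frac{R^2G}{2(R+G)}.
\end{equation}
Equality holds with $K>0$ if and only if $\Gamma$ arises as follows. For some $s\ge2$, blow up a member of $\mathcal M_s$ so that all of its red and green edges are replaced by the same number of edges, and then possibly add vertices and blue edges.
\end{theorem}

For $R\le G\le B$, the bound \eqref{eq:main} is $\frac{2R}{R+G}$ times the first bound in Theorem~\ref{thm:BBGL}. The extremal graphs have $G/R=s-1$, so every positive integer ratio occurs. A bound of similar shape for alternating $4$-cycles in $2$-edge-colored complete graphs was proved by Balogh, Lidick\'y, Mubayi, Pfender and Volec~\cite{BLMPV}. In their setting the two color classes determine the number of vertices, which is unrestricted in ours.

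The next theorem covers all ratios. Let $\ex(R,G,B)$ be the maximum of $K$ over graphs with the given color class sizes, and let $\|\lambda\|$ be the distance from $\lambda$ to the nearest integer.

\begin{theorem}\label{thm:ratios}
There is an absolute constant $c>0$ such that, for $1\le R\le G\le B$ and $\lambda=G/R$,
\[
c\,\frac{\|\lambda\|}{\lambda^2}\,R^2\ \le\ \frac{R^2G}{2(R+G)}-\ex(R,G,B)\ \le\ \left(6\,\frac{\|\lambda\|}{\lambda^2}+o(1)\right)R^2,
\]
where $o(1)$ tends to zero as $R\to\infty$ with $\lambda$ bounded.
\end{theorem}

We turn to larger cliques and more colors. Theorems~\ref{thm:CY} and~\ref{thm:BBGL} are the first two members of an infinite family of sharp inequalities.

\begin{theorem}\label{thm:Kk}
Let $4\le k\le r+1$. Let $\Gamma$ be an edge-colored graph with $E$ edges and $K$ properly colored $K_k$'s, in which every vertex is incident to at most $r$ colors. Then
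\begin{equation}\label{eq:AM}
K\le\binom{r+1}{k}\left(E\Big/\binom{r+1}{2}\right)^{k/2}.
\end{equation}
If $r$ is odd, $k\in\{r,r+1\}$, and $\Gamma$ is colored with $1,\dots,r$ and has $C_i$ edges of color $i$, then
\begin{equation}\label{eq:GM}
K\le\binom{r+1}{k}\left(\frac{2}{r+1}\,(C_1\cdots C_r)^{1/r}\right)^{k/2}.
\end{equation}
In either inequality, equality holds with $K>0$ if and only if $\Gamma$ is, up to isolated vertices, a balanced blowup of a properly colored $K_{r+1}$.
\end{theorem}

The theorem counts all proper color patterns together. For $r=3$ and $k=4$, the bound \eqref{eq:GM} is $\frac14(RGB)^{2/3}$, and for $r=k=3$ the same formula gives $\sqrt{2RGB}$. Coloring each edge of an $(r+1)$-partite graph by the pair of parts that it joins shows that \eqref{eq:AM} also contains \eqref{eq:FFK} for $k\ge4$. The assumption $k\ge4$ cannot be dropped. Indeed, color each pair of points in the affine plane of order $4$ by the direction of its line. Then $r=5$ and $E=120$, and there are $480>20\cdot8^{3/2}$ rainbow triangles.

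When $k=r+1$ and there are only $r$ colors in total, two color classes already control the count, as they do for $K_4$.

\begin{theorem}\label{thm:two}
Let $m\ge3$, and let $\Gamma$ be a graph whose edges are colored with $2m-1$ colors. If two of the color classes have sizes $1\le R\le G$, then the number $K$ of properly colored $K_{2m}$'s in $\Gamma$ satisfies
\[
K\le\frac{m-R/G}{m-1}\left(\frac Rm\right)^m.
\]
\end{theorem}

Suppose that all color class sizes are prescribed and that $R$ is the smallest. A balanced blowup of a properly $(2m-1)$-edge-colored $K_{2m}$, padded with isolated edges, has $\lfloor\sqrt{R/m}\rfloor^{2m}$ properly colored $K_{2m}$'s. Thus, as $R\to\infty$, Theorem~\ref{thm:two} gives the maximum asymptotically if the two smallest classes are equal, and within a factor $\frac m{m-1}+o(1)$ in all cases.

Finally, it is asked in~\cite{BBGL} how many rainbow $K_4$'s a $6$-edge-colored graph with color classes of sizes $C_1,\dots,C_6$ can have. The best construction there has $(3/2)^{1/3}(C_1\cdots C_6)^{1/3}$ of them, where $(3/2)^{1/3}\approx1.145$. Our method comes within ten percent of this.

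\begin{theorem}\label{thm:rainbow}
A $6$-edge-colored graph with $C_i$ edges of color $i$ has at most $\frac54(C_1\cdots C_6)^{1/3}$ rainbow $K_4$'s.
\end{theorem}

Our proofs build on two earlier ideas. One is to resample a vertex of a random clique and to recover the orientation of an edge from the surrounding colors, as in~\cite{CY2,BBGL}. The other is to compare distributions with disjoint supports, as in the mixture bound of Chao and Yu~\cite{CY3}; Lemma~\ref{lem:basic} below plays that role. The main new steps are inequality \eqref{eq:chain} and Lemma~\ref{lem:cyclic}. The only outside result that we need, beyond basic properties of entropy, is Razborov's triangle density theorem, and it is used only for Theorem~\ref{thm:ratios}.

Theorems~\ref{thm:K4}, \ref{thm:ratios} and~\ref{thm:Kk} are proved in Sections~\ref{sec:K4}, \ref{sec:ratios} and~\ref{sec:Kk}. Section~\ref{sec:two} contains the proofs of Theorems~\ref{thm:two} and~\ref{thm:rainbow}, and Section~\ref{sec:remarks} discusses what remains open.

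\section{Proof of Theorem~\ref{thm:K4}}\label{sec:K4}

\subsection{An entropy lemma}

All random variables take finitely many values, and logarithms are natural. We write $H$ for Shannon entropy and $I(X;Y)=H(X)+H(Y)-H(X,Y)$ for mutual information. To \emph{resample $X$ given $W$} is to draw a new variable that, conditioned on $W$, has the law of $X$ and is independent of everything drawn before. The color of an edge $uv$ is denoted by $\chi(uv)$.

We use the following standard form of Gibbs' inequality throughout.

\begin{lemma}\label{lem:basic}
Let $(X,Y)$ have law $Q$ and take values in a set $S$. Let $X^*$ and $Y^*$ be independent variables with the laws of $X$ and $Y$. Put $a=\PP((X^*,Y^*)\in S)$, and let $\nu$ be the law of $(X^*,Y^*)$ conditioned on lying in $S$. Then
\[
I(X;Y)+\log a\ \ge\ \sum_{\omega\in S}\left(\sqrt{Q(\omega)}-\sqrt{\nu(\omega)}\right)^2.
\]
In particular, $a\ge\exp(-I(X;Y))$, and equality implies $Q=\nu$.
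\end{lemma}

\begin{proof}
The left side equals $\sum Q\log(Q/\nu)$. Since $\log t\ge2(1-t^{-1/2})$ for $t>0$, this is at least $2-2\sum\sqrt{Q\nu}$, which equals the right side.
\end{proof}

\subsection{The upper bound}\label{sec:upper}

Assume that $K>0$. For red edges $f$ and $f'$, write $f\sim f'$ if they span a properly colored $K_4$; in particular $f\not\sim f$. A vertex is \emph{rainbow with} $f$ if it forms a rainbow triangle with the ends of $f$.

Choose a properly colored $K_4$ uniformly at random, and then choose one of its vertices $x$ uniformly at random. Let $u$, $v$ and $x'$ be the red, green and blue neighbors of $x$ in this clique. Let $\mu$ be the law of $x$, and let $\pi$ be the law of the unordered red edge $e=\{u,x\}$. Note that, given $e$, the vertex $x$ is a uniformly random end of $e$. Define
\[
p=\frac{2K}{R^2},\qquad b=\frac{2K}{RG},
\]
\[
a=(\pi\times\pi)\{(f,f'):f\not\sim f'\},\qquad
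q=(\pi\times\mu)\{(f,z):z\text{ is not rainbow with }f\}.
\]
The bound \eqref{eq:main} is equivalent to $b\le1-p$, so it follows from the next claim.

\begin{claim}
We have
\begin{equation}\label{eq:chain}
b\le q\le a\le1-p.
\end{equation}
\end{claim}

\begin{proof}
The other red edge $e'=\{v,x'\}$ also has law $\pi$, and $e\sim e'$. Since $H(e,e')=\log 2K$ and $H(e)\le\log R$, Lemma~\ref{lem:basic} gives $1-a\ge p$. If $f\sim f'$, then both ends of $f'$ are rainbow with $f$. Hence $q\le a$.

For the first inequality, obtain $y$ by resampling $x$ given $(u,v)$. Then $y$ has law $\mu$, the edge $uy$ is red, and the edge $vy$ is green. In particular, $y$ is not rainbow with $e$. The triples $(u,v,x)$ and $(v,u,x')$ have the same law, so
\[
H(u,v,x,y)=H(u,v)+H(x\mid u,v)+H(x'\mid u,v)\ge H(u,v,x,x')=\log4K.
\]
The pair $(e,v)$ determines $u$ and $x$, because $vx$ is green and $vu$ is not. Therefore
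\begin{equation}\label{eq:info}
I(e;y)\le I(e;(y,v))=H(e)+H(y,v)-H(u,v,x,y)\le\log R+\log2G-\log4K=\log\frac1b.
\end{equation}
Lemma~\ref{lem:basic} now gives $q\ge b$.
\end{proof}

\subsection{The extremal graphs}

If every red or green edge of a member of $\mathcal M_s$ is blown up to $t$ edges, then $R=st$, $G=s(s-1)t$ and $K=\binom s2t^2$. So equality holds in \eqref{eq:main}. Adding vertices and blue edges cannot decrease $K$, and hence preserves equality.

Conversely, suppose that equality holds and $K>0$. Then all inequalities in \eqref{eq:chain} and \eqref{eq:info} are tight. From $H(e)=\log R$ and $H(y,v)=\log2G$, we see that every red or green edge lies in a properly colored $K_4$. Thus $\pi$ is positive on all red edges, and the support $V'$ of $\mu$ is the set of vertices incident to red edges. For every red edge $f$ and every $z\in V'$, the following hold.
\begin{enumerate}
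\item[(a)] If $z$ is rainbow with $f$, then $f\sim f'$ for every red edge $f'$ at $z$. This is because $q=a$.
\item[(b)] If $z$ is not rainbow with $f$, then $z$ is a red neighbor of an end of $f$. Indeed, by the equality case of Lemma~\ref{lem:basic}, the pair $(f,z)$ is a possible value of $(e,y)$.
\end{enumerate}

Let $D$ be the component of the red graph containing $f$. By (a), the vertices of $V'$ that are rainbow with $f$ form a union of red components, and this union avoids $D$. By (b), every vertex of $D$ is therefore a red neighbor of an end of $f$, and every vertex of $V'\setminus D$ is rainbow with $f$. This holds for every red edge $f$ in $D$. In particular, the two red edges of a properly colored $K_4$ lie in different red components. So there are $s\ge2$ red components in $V'$, and every green edge joins two of them.

The green and blue neighborhoods of any vertex of $V'\setminus D$ form a bipartition of $D$. As the ends of each red edge of $D$ dominate $D$, the component $D$ is complete bipartite. Each vertex of $V'\setminus D$ is joined to one side of $D$ in green and to the other in blue. Applying this to every component, we find that $\Gamma$ is a blowup of a member of $\mathcal M_s$, possibly with additional vertices and blue edges.

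Let the red components have $n_1,\dots,n_s$ edges. Then $R^2-2K=\sum n_i^2$. The green edges between components $i$ and $j$ form two complete bipartite graphs whose numbers of edges have product $n_in_j$. By the AM--GM and H\"older inequalities,
\[
(R^2-2K)(R+G)\ge\Big(\sum n_i^2\Big)\Big(\sum\sqrt{n_i}\Big)^2\ge\Big(\sum n_i\Big)^3=R^3.
\]
Equality in \eqref{eq:main} says that the two ends of this chain agree. Hence all $n_i$ have a common value $t$, and each of the green complete bipartite graphs also has $t$ edges. This completes the proof of Theorem~\ref{thm:K4}.

\section{Proof of Theorem~\ref{thm:ratios}}\label{sec:ratios}

Every real $\sigma\ge1$ can be written as
\begin{equation}\label{eq:param}
\sigma=\frac{(\ell+\xi)^2}{\ell+\xi^2},\qquad\text{where }\ell=\lfloor\sigma\rfloor\text{ and }0\le\xi<1.
\end{equation}
The fractional part $\theta=\sigma-\ell$ satisfies
\[
\theta=\xi\cdot\frac{2\ell-(\ell-1)\xi}{\ell+\xi^2}\in[\xi,2\xi],\qquad
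1-\theta=\frac{\ell(1-\xi)^2}{\ell+\xi^2}\in\left[\tfrac12(1-\xi)^2,(1-\xi)^2\right].
\]
Since $\theta(1-\theta)\le\|\sigma\|\le2\theta(1-\theta)$, it follows that
\begin{equation}\label{eq:dist}
\tfrac12\,\xi(1-\xi)^2\le\|\sigma\|\le4\,\xi(1-\xi)^2.
\end{equation}
Throughout this section, $s=\lambda+1$.

\subsection{The construction}

Apply \eqref{eq:param} with $\sigma=s$, and put $t=\sqrt{R/(\ell+\xi^2)}$. In a member of $\mathcal M_{\ell+1}$, replace each end of $\ell$ of the red edges by $\lfloor t\rfloor$ vertices, and each end of the last red edge by $\lfloor\xi t\rfloor$ vertices. There are at most $R$ red edges, and at most $(s-1)R=G$ edges of each other color. Add isolated edges to reach the prescribed sizes. The resulting graph satisfies
\[
\frac{2K}{R^2}=1-\frac{\ell+\xi^4}{(\ell+\xi^2)^2}-o(1),
\]
whereas \eqref{eq:main} reads $2K/R^2\le1-1/s$. By \eqref{eq:dist} and $\ell\ge\lambda$,
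\[
\frac{\ell+\xi^4}{(\ell+\xi^2)^2}-\frac1s
=\frac{\ell\xi(1-\xi)^2\big(\ell(\xi+2)+\xi(2\xi+1)\big)}{(\ell+\xi^2)^2(\ell+\xi)^2}
\le\frac{6\xi(1-\xi)^2}{\ell^2}\le\frac{12\|\lambda\|}{\lambda^2}.
\]
This proves the second inequality of the theorem.

\subsection{The gap at non-integer ratios}

We show that if \eqref{eq:main} is nearly tight, then the relation $\sim$ has few triangles for its density, and we compare this with the following theorem. We state it for vertex-weighted graphs, which is equivalent to the usual form by taking blowups.

\begin{theorem}[Razborov~\cite{Razborov}]\label{thm:Raz}
Fix a probability distribution on the vertices of a graph. Suppose that two independent random vertices are adjacent with probability $1-1/\sigma$, and define $\ell$ and $\xi$ by \eqref{eq:param}. Then three independent random vertices form a triangle with probability at least
\[
1-\frac3\sigma+\frac2{\sigma^2}+\frac{2\ell\xi(1-\xi)^2}{(\ell+\xi)^4}.
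\]
This is the value for $K_{\ell+1}$ with vertex weights proportional to $1,\dots,1,\xi$.
\end{theorem}

Let $\Gamma$ have the prescribed color class sizes, and use the notation of Section~\ref{sec:upper}. All implied constants below are absolute. Put $\delta=1-p-b\ge0$ and $\varepsilon=s\delta$. Since $p=\lambda b$, we have $b=(1-\delta)/s$ and
\[
\frac{R^2G}{2(R+G)}-K=\frac{\lambda\delta}{2s}R^2\ge\frac\delta4R^2.
\]
As $s\le2\lambda$, it suffices to prove that
\begin{equation}\label{eq:goal}
\|s\|=O(s\varepsilon).
\end{equation}
We may assume that $\varepsilon$ is below a small absolute constant. Then $K>0$, and \eqref{eq:chain} gives $b\le q\le a\le b+\delta$. Hence $a=(1+O(\varepsilon))/s$ and $\delta=O(a\varepsilon)$.

Draw a red edge $g$ at $y$, conditionally independent of all earlier variables given $y$, so that $(y,g)$ has the law of $(x,e)$. Then $e\not\sim g$, and $I(e;g)\le I(e;y)\le\log(1/b)$ by \eqref{eq:info}. Let $Q$ be the law of $(e,g)$, and let $\nu$ be $\pi\times\pi$ conditioned on the relation $\not\sim$. Lemma~\ref{lem:basic} gives
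\begin{equation}\label{eq:hell}
\sum\big(\sqrt Q-\sqrt\nu\big)^2\le\log(a/b)=O(\varepsilon).
\end{equation}

For a red edge $f$, put $n(f)=\pi\{h:h\not\sim f\}$. Let $L$ be the set of red edges with $n(f)\le4a$; by Markov's inequality, $w=\pi(L)\ge3/4$. Let $\pi'$ be $\pi$ conditioned on $L$, and put $n'(f)=\pi'\{h:h\not\sim f\}$ and $a'=\EE_{\pi'}n'$.

\begin{claim}\label{cl:var}
We have $a'=(1+O(\varepsilon))a$ and $\Var_{\pi'}n'=O(a^2\varepsilon)$.
\end{claim}

\begin{proof}
The first marginals of $Q$ and $\nu$ are $\pi$ and $\pi n/a$. By \eqref{eq:hell} and the triangle inequality in $\ell^2$,
\[
\EE_\pi\big(\sqrt{n/a}-1\big)^2=O(\varepsilon).
\]
The squared term is at least $n/(4a)\ge1$ outside $L$, and at least $(n-a)^2/(9a^2)$ on $L$. Therefore
\[
w=1-O(\varepsilon),\qquad \EE_\pi[n\one_{L^c}]=O(a\varepsilon),\qquad \EE_\pi[(n-a)^2\one_L]=O(a^2\varepsilon).
\]
Let $\beta(f)=\pi\{h\notin L:h\not\sim f\}$. Then $n'=(n-\beta)/w$ and $\EE_\pi\beta=\EE_\pi[n\one_{L^c}]=O(a\varepsilon)$. The first assertion follows from $a-2\EE_\pi\beta\le w^2a'\le a$. Since $\beta\le4a$ on $L$,
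\[
\Var_{\pi'}n'\le\EE_{\pi'}(n'-a/w)^2\le2w^{-3}\left(\EE_\pi[(n-a)^2\one_L]+4a\,\EE_\pi\beta\right)=O(a^2\varepsilon).\qedhere
\]
\end{proof}

Let $f_1,f_2,f_3$ be independent with law $\pi'$, and put $\tau=\PP(f_1\not\sim f_2,\ f_1\not\sim f_3,\ f_2\sim f_3)$.

\begin{claim}\label{cl:tau}
We have $\tau=O(a^2\varepsilon)$.
\end{claim}

\begin{proof}
Put $\psi(f,f')=\one_L(f)\,\pi\{h:h\not\sim f,\ h\sim f'\}$. Then $0\le\psi\le4a$ and $\tau\le w^{-3}a\,\EE_\nu\psi$.

We first bound $\EE_Q\psi$. Let $h$ have law $\pi$ and be independent of all other variables. If $h\sim g$, then $y$ is rainbow with $h$. If $h\sim\{u,y\}$, then $u$ is rainbow with $h$. So whenever $h\sim g$ and $h\not\sim e$, one of the following events occurs:
\[
\{y\text{ is rainbow with }h,\ h\not\sim\{u,y\}\},\qquad\{u\text{ is rainbow with }h,\ h\not\sim e\}.
\]
Both $(y,\{u,y\})$ and $(u,e)$ have the law of $(x,e)$, so each event has probability $a-q\le\delta$. Thus $\EE_Q\psi\le2\delta$. The pointwise inequality $\nu\le2Q+2(\sqrt Q-\sqrt\nu)^2$ and \eqref{eq:hell} now give $\EE_\nu\psi\le4\delta+O(a\varepsilon)=O(a\varepsilon)$.
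\end{proof}

By inclusion--exclusion, the probability that $f_1,f_2,f_3$ are pairwise related by $\sim$ is
\[
1-3a'+3\EE_{\pi'}[n'^2]-\big(\EE_{\pi'}[n'^2]-\tau\big)=1-3a'+2a'^2+2\Var_{\pi'}n'+\tau.
\]
Apply Theorem~\ref{thm:Raz} with $\sigma=1/a'=s+O(s\varepsilon)$, for which $\ell=O(s)$. By Claims~\ref{cl:var} and~\ref{cl:tau},
\[
\xi(1-\xi)^2=O(\ell^3a^2\varepsilon)=O(s\varepsilon).
\]
By \eqref{eq:dist}, we obtain $\|s\|\le\|\sigma\|+|s-\sigma|=O(s\varepsilon)$. This proves \eqref{eq:goal}, and with it Theorem~\ref{thm:ratios}.

\section{Proof of Theorem~\ref{thm:Kk}}\label{sec:Kk}

\subsection{The upper bounds}

Assume that $K>0$. Let $(z_1,\dots,z_k)$ be a uniformly random ordering of a uniformly random properly colored $K_k$, and put
\[
t_j=\frac{\exp H(z_j\mid z_1,\dots,z_{j-1})}{r+2-j}\qquad(1\le j\le k).
\]
In a balanced blowup of a properly colored $K_{r+1}$, every $t_j$ equals the size of a part. By the chain rule,
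\begin{equation}\label{eq:prod}
K=\binom{r+1}{k}t_1\cdots t_k,\qquad t_1t_2=\frac{\exp H(z_1,z_2)}{r(r+1)}.
\end{equation}

\begin{lemma}\label{lem:mono}
We have $t_2\ge t_3\ge\dots\ge t_k$.
\end{lemma}

\begin{proof}
Let $1\le j\le k-2$, and condition on a value of $(z_1,\dots,z_j)$. Then $z_{j+1}$ and $z_{j+2}$ have the same law, and they are joined to $z_1$ in different colors. At most $r+1-j$ colors are available for these edges. Hence two independent copies of $z_{j+1}$ are joined to $z_1$ in different colors with probability at most $\frac{r-j}{r+1-j}$. Applying Lemma~\ref{lem:basic} and averaging over $(z_1,\dots,z_j)$ gives
\[
H(z_{j+2}\mid z_1,\dots,z_{j+1})\le H(z_{j+1}\mid z_1,\dots,z_j)+\log\frac{r-j}{r+1-j}.
\]
This says that $t_{j+2}\le t_{j+1}$.
\end{proof}

Both $t_2$ and $t_3$ can exceed $t_1$, as the affine plane of order $4$ shows. The next lemma implies that $t_4$ cannot.

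\begin{lemma}\label{lem:cyclic}
We have $3t_3+(r-2)t_4\le(r+1)t_1$.
\end{lemma}

\begin{proof}
Let $z^*$ have the law of $z_1$ and be independent of $(z_1,z_2,z_3)$. For $i\in\{1,2,3\}$, let $A_i$ be the event that $z^*$ forms a rainbow triangle with the two vertices of $\{z_1,z_2,z_3\}\setminus\{z_i\}$. The four events
\begin{equation}\label{eq:events}
A_1\cap A_2\cap A_3,\qquad A_3\setminus A_2,\qquad A_2\setminus A_1,\qquad A_1\setminus A_3
\end{equation}
are pairwise disjoint, and the last three are equally likely. Lemma~\ref{lem:basic}, applied to $(z_1,z_2,z_3)$ and $z_4$, gives
\[
\PP(A_1\cap A_2\cap A_3)\ge\frac{(r-2)t_4}{(r+1)t_1}.
\]
Next obtain $y$ by resampling $z_3$ given $(z_1,z_2,\chi(z_1z_3))$. Then $z_1z_2y$ is a rainbow triangle, but $z_1z_3y$ is not, as $\chi(z_1y)=\chi(z_1z_3)$. Given $(z_1,z_2)$, there are at most $r-1$ possibilities for $\chi(z_1z_3)$. So
\[
H(y\mid z_1,z_2,z_3)=H(z_3\mid z_1,z_2,\chi(z_1z_3))\ge H(z_3\mid z_1,z_2)-\log(r-1)=\log t_3.
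\]
Since $y$ has the law of $z_1$, Lemma~\ref{lem:basic} gives $\PP(A_3\setminus A_2)\ge\frac{t_3}{(r+1)t_1}$. Adding the probabilities of the events in \eqref{eq:events} completes the proof.
\end{proof}

The two lemmas imply $t_3\le t_2$ and $t_4\le t_1$. Hence $t_3t_4\le t_1t_2$, and $t_j\le t_4\le\min\{t_1,t_2\}$ for $j\ge5$. Consequently,
\begin{equation}\label{eq:t}
t_1\cdots t_k\le(t_1t_2)^{k/2}.
\end{equation}
Since $H(z_1,z_2)\le\log2E$, the bound \eqref{eq:AM} follows from \eqref{eq:prod} and \eqref{eq:t}.

Under the hypotheses of \eqref{eq:GM}, we have $\binom k2=r\lfloor k/2\rfloor$. So a properly colored $K_k$ uses every color exactly $\lfloor k/2\rfloor$ times, and $\chi(z_1z_2)$ is uniform. Therefore
\[
H(z_1,z_2)\le\log r+\frac1r\sum_{i=1}^r\log2C_i,
\]
which gives \eqref{eq:GM} in the same way.

\subsection{The extremal graphs}

A blowup of a properly colored $K_{r+1}$ with parts of size $t$ has $K=\binom{r+1}kt^k$ and $E=\binom{r+1}2t^2$. If it uses only $r$ colors, then each class has $E/r$ edges. So it attains the bounds.

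Conversely, suppose that $K>0$ and that equality holds in \eqref{eq:AM} or \eqref{eq:GM}. Delete all isolated vertices. The pair $(z_1,z_2)$ is uniform on all ordered edges in the first case, and its law is positive and constant on each color class in the second. In both cases every edge lies in a properly colored $K_k$. Equality in \eqref{eq:t} forces $t_3=t_2$ and $t_4=t_1$, and then Lemma~\ref{lem:cyclic} gives $t_3\le t_1$. Hence $t_1=t_2=t_3=t_4$.

In particular, the events in \eqref{eq:events} have total probability $1$. Each of them makes $z^*$ adjacent to one of $z_1,z_2,z_3$, so $\Gamma$ is connected.

Also, the proof of Lemma~\ref{lem:mono} is tight for $j\in\{1,2\}$ and every value of $(z_1,\dots,z_j)$. Thus $\chi(z_1z_2)$ is uniform on $r$ colors given any value of $z_1$. By the equality case of Lemma~\ref{lem:basic}, any two possible values of $z_{j+1}$ that are joined to $z_1$ in different colors occur together as $(z_{j+1},z_{j+2})$. Using this for $j=1$ and then for $j=2$, we see that any three edges of distinct colors at a common vertex span a properly colored $K_4$. A clique is properly colored if all its triangles are, so we obtain the following.
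\begin{enumerate}
\item[(a)] Every vertex is incident to exactly $r$ colors. Together with any choice of one neighbor in each color, it spans a properly colored $K_{r+1}$.
\item[(b)] If $\chi(vy)=\chi(vy')\ne\chi(vw)$, then $wy$ and $wy'$ are edges of the same color.
\end{enumerate}
To deduce (b) from (a), choose a neighbor of $v$ in each of its other $r-2$ colors. These vertices, $v$, $w$, and either one of $y,y'$ span a properly colored $K_{r+1}$. Only one of the $r$ colors at $w$ is left for $wy$ and $wy'$.

Fix a properly colored clique $v_0,\dots,v_r$. For $j\ne i$, consider the set of vertices joined to $v_j$ in the color $\chi(v_jv_i)$. By (b), this set does not depend on $j$; call it $V_i$. Let $i\ne i'$ and choose $j\notin\{i,i'\}$. The sets $V_i$ and $V_{i'}$ are joined to $v_j$ in different colors, so they are disjoint. For $y\in V_i$ and $y'\in V_{i'}$, property (b) at $v_j$ gives $\chi(yy')=\chi(yv_{i'})=\chi(v_iv_{i'})$.

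Now let $z$ be any neighbor of a vertex $y\in V_j$. Since only $r$ colors appear at $y$, we have $\chi(yz)=\chi(yv_i)$ for some $i\ne j$. Applying (b) at $y$ with $w=v_l$, where $l\notin\{i,j\}$, shows that $z\in V_i$. As $\Gamma$ is connected, it is the blowup of our clique with parts $V_0,\dots,V_r$.

It remains to show that the blowup is balanced. For $i\ne j$, the probability $\PP(z_1\in V_i,\ z_2\in V_j)$ is symmetric in $i$ and $j$. It does not depend on $j$, because $\chi(z_1z_2)$ is uniform given $z_1$. So it is the same for all pairs. In the case of \eqref{eq:AM}, it follows that $|V_i||V_j|$ is the same for all pairs. In the case of \eqref{eq:GM}, it follows that $|V_i||V_j|$ is constant on each color class of $K_{r+1}$. Each such class is a perfect matching, so this constant is $(\prod_l|V_l|)^{2/(r+1)}$ for every color. In both cases all parts have the same size, which completes the proof of Theorem~\ref{thm:Kk}.

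\section{Proofs of Theorems~\ref{thm:two} and~\ref{thm:rainbow}}\label{sec:two}

For Theorem~\ref{thm:two}, we run the argument of Section~\ref{sec:Kk} on the edges of one color and combine it with the argument of Section~\ref{sec:K4}.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Assume that $K>0$, and let $F$ be a uniformly random properly colored $K_{2m}$. Every color forms a perfect matching of $F$. Call the two given colors red and green, choosing the names so that a uniformly random red edge of $F$ has entropy at most that of a uniformly random green edge of $F$. Write these entropies as $\log(mw_0)$ and $\log(m\gamma)$. Then
\[
w_0\le\gamma,\qquad w_0\le R/m,\qquad\gamma\le G/m.
\]
List the red edges of $F$ in uniformly random order and with uniformly random orientations, as $e_i=(u_i,v_i)$ for $1\le i\le m$. Then $H(e_1)=\log(2mw_0)$. For $1\le j\le m-1$, put
\[
w_j=\frac{\exp H(e_{j+1}\mid e_1,\dots,e_j)}{2(m-j)},\qquad a_j=\frac{w_j}{w_0}.
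\]
Since $H(e_1,\dots,e_m)=\log(2^mm!K)$, we have $K=w_0^m\,a_1\cdots a_{m-1}$. With $\rho=w_0/\gamma\le1$, we prove that
\begin{gather}
a_1\ge a_2\ge\dots\ge a_{m-1},\label{eq:i}\\
3a_2+(m-3)a_3\le m,\label{eq:ii}\\
(m-1)a_1+\rho\,a_{m-1}\le m,\label{eq:iii}
\end{gather}
where the term with $a_3$ is absent if $m=3$.

\smallskip
\emph{Proof of \eqref{eq:i}.} Given $e_1,\dots,e_j$, the color $\chi(u_1u_m)$ is uniform on the $2(m-j)$ colors not yet seen at $u_1$. Hence
\[
\log w_j=H(e_m\mid e_1,\dots,e_j,\chi(u_1u_m)),
\]
which is non-increasing in $j$.

\smallskip
\emph{Proof of \eqref{eq:ii}.} Let $e^*=(u^*,v^*)$ have the law of $e_1$ and be independent of $(e_1,e_2,e_3)$. Let $A_i$ be the event that $e^*$ and the two edges of $\{e_1,e_2,e_3\}\setminus\{e_i\}$ span a properly colored $K_6$. If $m\ge4$, then Lemma~\ref{lem:basic} gives $\PP(A_1\cap A_2\cap A_3)\ge(m-3)a_3/m$.

Resample $e_3$ given $(e_1,e_2,\chi(u_1u_3))$. The new edge has conditional entropy $\log w_2$ given $(e_1,e_2,e_3)$. By Lemma~\ref{lem:basic}, the event that $A_3$ holds and $\chi(u_1u^*)=\chi(u_1u_3)$ has probability at least $a_2/(2m)$. Reversing $e_3$ gives the same bound with $v_3$ in place of $u_3$. These two events are disjoint, and each excludes $A_2$. So $\PP(A_3\setminus A_2)\ge a_2/m$. Summing over the disjoint events in \eqref{eq:events} gives \eqref{eq:ii}.

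\smallskip
\emph{Proof of \eqref{eq:iii}.} Let $x$ be a uniformly random vertex of $F$, and let $u$ and $v$ be its red and green neighbors in $F$. Let $v'$ be the red neighbor of $v$ in $F$, and put $D=F-v-v'$. Since $vv'$ is a uniformly random red edge of $F$, we have $H(F\mid D)=\log w_{m-1}$. Given $(F,D)$, the vertex $x$ is uniform on the two vertices that have no green edge in $D$. So $x$ and $F$ are conditionally independent given $D$. As $(D,x)$ determines $u$,
\[
\log w_{m-1}=H(F\mid D,x)=H(v\mid D,x)+H(F\mid D,x,v)\le H(v\mid u,x)+H(F\mid F-v').
\]
Both $v'$ and $x$ are uniformly random vertices of $F$, and $F-x$ determines $u$ and $v$. Hence $H(F\mid F-v')=H(x\mid F-x)\le H(x\mid u,v)$.

Put $e=\{u,x\}$, and obtain $y$ by resampling $x$ given $(u,v)$. The preceding estimates give
\[
H(u,v,x,y)=H(e)+\log2+H(v\mid u,x)+H(x\mid u,v)\ge H(e)+\log(2w_{m-1}).
\]
Again $(e,v)$ determines $u$ and $x$, so as in \eqref{eq:info},
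\[
I(e;y)\le H(e)+H(y,v)-H(u,v,x,y)\le\log\frac{m\gamma}{w_{m-1}}.
\]
The vertex $y$ is never rainbow with $e$. By Lemma~\ref{lem:basic}, the vertex $u^*$ fails to be rainbow with $e_1$ with probability at least $\rho a_{m-1}/m$. On the other hand, Lemma~\ref{lem:basic} applied to $(e_1,e_2)$ shows that $e_1$ and $e^*$ span a properly colored $K_4$ with probability at least $(m-1)a_1/m$. These events are disjoint, which gives \eqref{eq:iii}.

\smallskip
To finish, write $\alpha=a_{m-1}$. By \eqref{eq:i} and \eqref{eq:ii}, $\alpha\le1$. We claim that $a_2\cdots a_{m-1}\le\sqrt\alpha$. This is clear for $m=3$. For $m\ge4$, we have $a_3\le1$, and \eqref{eq:ii} with the AM--GM inequality gives $a_2^3a_3^{m-3}\le1$. Thus
\[
a_2\cdots a_{m-1}\le a_2a_3^{m-4}\alpha\le a_3^{(2m-9)/3}\alpha.
\]
The right side equals $\alpha^{2/3}$ if $m=4$, and is at most $\alpha$ if $m\ge5$, proving the claim. The function $\alpha\mapsto(m-\rho\alpha)\sqrt\alpha$ is increasing on $[0,1]$ because $m\ge3\rho$. So \eqref{eq:iii} gives
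\[
K\le w_0^m\,\frac{m-\rho\alpha}{m-1}\sqrt\alpha\le w_0^m\,\frac{m-w_0/\gamma}{m-1}.
\]
On the region $0<w_0\le\gamma$, the last expression increases in both variables. Increasing $\gamma$ to $G/m$ and then $w_0$ to $R/m$ proves the theorem.
\end{proof}

The last proof uses an entropic form of de Caen's averaging argument~\cite{deCaen} for $4$-uniform hypergraphs with at most two edges on any five vertices.

\begin{proof}[Proof of Theorem~\ref{thm:rainbow}]
Suppose that there are $N>0$ rainbow $K_4$'s, and let $(z_1,\dots,z_4)$ be a uniformly random ordered one. Let $z^*$ have the law of $z_1$ and be independent of this tuple. Let $A_i$ be the event that replacing $z_i$ by $z^*$ gives a rainbow $K_4$. These four events are pairwise disjoint. For example, if $A_3$ and $A_4$ both held, then $z_1z_2$ and the six edges from $\{z_1,z_2\}$ to $\{z_3,z_4,z^*\}$ would have seven distinct colors. So $\PP(A_4)\le\frac14$ by symmetry, and Lemma~\ref{lem:basic} gives
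\[
H(z_4\mid z_1,z_2,z_3)\le H(z_1)-\log4.
\]
The proof of Lemma~\ref{lem:mono}, with $j=1$ and $r=6$, gives $H(z_3\mid z_1,z_2)\le H(z_2\mid z_1)+\log\frac56$. Since $\chi(z_1z_2)$ is uniform, $\exp H(z_1,z_2)\le12(C_1\cdots C_6)^{1/6}$. By the chain rule,
\[
24N=\exp H(z_1,\dots,z_4)\le\frac5{24}\exp\big(2H(z_1,z_2)\big)\le30\,(C_1\cdots C_6)^{1/3}.\qedhere
\]
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

When $G/R$ is not an integer, Theorem~\ref{thm:ratios} gives the order of the correction to \eqref{eq:main}, but not its exact value. The construction in Section~\ref{sec:ratios} is a natural candidate for the optimum, but it is not always optimal. Take two disjoint blue copies of $K_9$. Between them, color red the disjoint union of $K_{4,4}$ and $K_{5,5}$ minus a perfect matching, and color all other pairs green. Then $(R,G,B)=(36,45,72)$ and $K=16\cdot20+\binom52=330$, so all balanced blowups have $K/R^2>0.2546$. For $\lambda=5/4$, the construction in Section~\ref{sec:ratios} gives $K/R^2<0.2542$.

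\begin{question}
For non-integer $\lambda>1$, what is the limit of $\ex(R,G,B)/R^2$ as $R\to\infty$ with $G/R\to\lambda$ and $B\ge G$? Does it depend on $B/R$?
\end{question}

The factor $\frac{m-R/G}{m-1}$ in Theorem~\ref{thm:two} cannot be replaced by $1$. To see this, blow up a properly $(2m-1)$-edge-colored $K_{2m}$, and replace each red complete bipartite graph recursively by the same construction, with its red edges running between the two sides. This gives graphs in which the red edges form a matching of size $R=m^j$ and $K=(R^m-R)/(m^m-m)$.

\begin{question}
Does every $(2m-1)$-edge-colored graph with $R$ red edges have at most $R^m/(m^m-m)$ properly colored $K_{2m}$'s?
\end{question}

Finally, $K_{r+1}$ has no proper $r$-edge-coloring when $r$ is even. For such $r$, the bound \eqref{eq:AM} is sharp for graphs with at most $r$ colors at each vertex, but it is not attained by nonempty graphs with only $r$ colors in total. We do not know the best constant for that smaller class.

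\end{document}
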